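\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\bd}{\bar\delta}
\newcommand{\sh}{\operatorname{sh}}

\title[Positively twisted torus knots]{The Alexander polynomial classifies positively twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adding $s>0$ full twists to $r$ adjacent strands of the $(p,q)$-torus knot gives the positively twisted torus knot $T(p,q;r,s)$. Adnan and Park conjectured that the Alexander polynomial distinguishes these knots from one another. We prove this conjecture, and we find all pairs of parameters that give the same knot.
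\end{abstract}

\maketitle

\section{Introduction}

Twisted torus knots come from Dean's work on Seifert fibered Dehn surgeries \cite{Dean}. They account for many of the simplest hyperbolic knots \cite{CDW}, and with positive twisting they occur as periodic orbits of the Lorenz flow \cite{BK}. In this paper, we decide when two positively twisted torus knots are the same.

Let $p>q\geq 1$ be coprime, $1\leq r\leq p+q$ and $s\geq 1$. The \emph{positively twisted torus knot} $T(p,q;r,s)$ is the result of adding $s$ positive full twists to $r$ adjacent strands of the torus knot $T(p,q)$. Our knots are unoriented, and equality means isotopy.

The parameters are not invariants of the knot. There are the obvious identities
\begin{equation}\label{obvious}
\begin{aligned}
T(p,q;1,s)&=T(p,q), & T(p,q;q,s)&=T(p+sq,q),\\
T(p,q;p,s)&=T(sp+q,p), & T(p,1;r,s)&=T(sr+1,r),
\end{aligned}
\end{equation}
and there are also hidden ones. Lee showed that $T(kn+1,n;n-1,1)$ is a torus knot \cite{Lee}. Using half twists, de Paiva showed that $T(4k+1,4;2,1)$ is a cable knot \cite{deP}. He has also studied repetitions among the parameters of the larger family of T-links \cite{dePV}.

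Morton computed the Alexander polynomial of $T(p,q;r,s)$ for $r=2$ \cite{Morton}. Adnan and Park computed it for general $r$ \cite{AP1, AP2}, and Bryant treated twisted torus links \cite{Bryant}. After testing the parameters with $p\leq 20$ and $s\leq 5$, Adnan and Park turned a question from \cite{AP1} into the following conjecture \cite[Conjecture 1.6]{AP2}.

\begin{conjecture}[Adnan--Park]\label{conj}
Two positively twisted torus knots with $r<p+q$ that have the same Alexander polynomial agree up to mirror image.
\end{conjecture}

We prove the conjecture. Mirror images are not needed, and $r=p+q$ is allowed.

\begin{theorem}\label{main}
Two positively twisted torus knots are isotopic if and only if they have the same Alexander polynomial.
\end{theorem}

The proof also gives the complete list of repetitions.

\begin{theorem}\label{list}
The following identities hold for $k,s\geq 1$ and coprime $0<a<n$.
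\begin{enumerate}
\item $T(kn+a,n;a,s)=T(n+sa,a;n,k)$.
\item $T(kn+1,n;n-1,s)=T(s(n-1)+1,n-1;n,k)$.
\item $T(kn+a,n;n-a,1)=T(kn+n-a,n;a,1)$.
\item $T(kn+a,n;a-1,1)=T(n+a-2,a;n,k)$, if $a\geq 3$ and $n\equiv 1\bmod a$.
\item $T(kn+1,n;n-2,1)=T(n-1,n-2;n,k)$, if $n\geq 4$.
\item $T(5k+1,5;2,1)=T(3,2;5,k)$.
\end{enumerate}
Every equality between positively twisted torus knots is a consequence of these identities and \eqref{obvious}.
\end{theorem}

Lee's torus knots appear in (2) with $s=1$, and de Paiva's cable knots appear in (5) with $n=4$.

\begin{corollary}\label{unique}
Suppose that $1<r<q$, $s\geq 2$ and $p\not\equiv r\bmod q$. If $r=q-1$, suppose also that $p\not\equiv 1\bmod q$. Then no other positively twisted parameters give the knot $T(p,q;r,s)$.
\end{corollary}

The argument has two halves. The identities are conjugacies of braids, and the two least visible ones come from cutting a full twist into half twists and moving one half around the braid closure. To see that there are no others, we write the Alexander polynomial in terms of the semigroup generated by $p$ and $q$. We then read the parameters from its degree and its first terms.

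\section{Braids for twisted torus knots}

In this section, we arrange the positively twisted torus knots in two families of closed braids.

Put $\delta_n=\sigma_1\cdots\sigma_{n-1}$ and $\bd_n=\sigma_{n-1}\cdots\sigma_1$. Let $\Delta_n=\delta_n\delta_{n-1}\cdots\delta_2$ be the half twist, so that $\Delta_n^2=\delta_n^n=\bd_n^{\,n}$. We regard $B_m\subset B_n$ as the braids on the first $m$ strands, and write $\sh$ for the shift $\sigma_i\mapsto\sigma_{i+1}$. \emph{Reversing} a braid means reading its word backwards. This fixes each $\Delta_m$, exchanges $\delta_m$ with $\bd_m$, and preserves the unoriented closure.

Let $X_{q,p}\in B_{p+q}$ be the positive braid that carries the first $q$ strands, as a flat band, across the last $p$ strands. Its reverse is $X_{p,q}$. For $b\leq n$ and $\gamma\in B_b$,
\begin{equation}\label{rotate}
\delta_n^b=\Delta_b^2X_{b,n-b},\qquad \gamma\,\delta_n^b=\delta_n^b\,\sh^{n-b}(\gamma).
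\end{equation}
The closure of $X_{q,p}$ is $T(p,q)$, and its $p+q$ strands are those that cross a diagonal of the torus. So, for all $r\leq p+q$, the knot $T(p,q;r,s)$ is the closure of $\Delta_r^{2s}X_{q,p}$.

The next lemma is a standard destabilization; compare \cite[Proposition 2.1]{dePV}.

\begin{lemma}\label{destab}
If $\max(q,r)\leq n\leq p+q$, then $T(p,q;r,s)$ is the closure of the $n$-braid $\Delta_r^{2s}\,\bd_q^{\,p-n}\,\delta_n^q$.
\end{lemma}

\begin{proof}
For $n=p+q$ this is \eqref{rotate}. If $n>\max(q,r)$, write $\delta_n^q=\delta_{n-1}^q\sigma_{n-1}\cdots\sigma_{n-q}$ and remove the only $\sigma_{n-1}$ by a Markov move. This replaces $\delta_n^q$ by $\delta_{n-1}^q\sh^{n-1-q}(\bd_q)=\bd_q\delta_{n-1}^q$.
\end{proof}

With $n=p$ we recover the usual braid $\Delta_r^{2s}\delta_p^q$ for $r\leq p$. If $r\leq q$, then taking $n=q$ and reversing gives $\delta_q^p\Delta_r^{2s}$. The identities \eqref{obvious} follow from the lemma as well.

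\begin{definition}
For $k\geq 1$, coprime $0<a<n$, and $1<r<n$, the \emph{$A$-knot} $A(n,k,a,r,s)$ is $T(kn+a,n;r,s)$. It is the closure of
$$\Delta_n^{2k}\cdot\Delta_r^{2s}\delta_n^a.$$
For $k\geq 1$, coprime $0<b<p$, and $b<n\leq p+b$, the \emph{$B$-knot} $B(n,k,b,p)$ is $T(p,b;n,k)$. It is the closure of
$$\Delta_n^{2k}\cdot\bd_b^{\,p-n}\delta_n^b.$$
\end{definition}

Each nontrivial torus knot $T(kn+b,n)$ equals $B(n,k,b,n)$. So, by \eqref{obvious}, every nontrivial positively twisted torus knot is an $A$-knot or a $B$-knot.

\section{Half twists}

In this section, we establish the identities of Theorem~\ref{list}. We write $\sim$ for conjugacy in $B_n$. We use the relations
\begin{equation}\label{half}
\Delta_m=\delta_m\Delta_{m-1}=\Delta_{m-1}\bd_m=\bd_m\sh(\Delta_{m-1}),\qquad \Delta_m\delta_m=\bd_m\Delta_m,
\end{equation}
together with $\delta_n\sigma_i=\sigma_{i+1}\delta_n$ for $i\leq n-2$, and $\delta_n^2\sigma_{n-1}=\sigma_1\delta_n^2$.

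\begin{proposition}\label{identities}
The identities (1)--(6) hold.
\end{proposition}

\begin{proof}
In each identity, both sides are closed $n$-braids containing the central factor $\Delta_n^{2k}$, which we omit.

(1) The two braids are equal, because $\bd_a^{\,sa}=\Delta_a^{2s}$.

(2) By \eqref{half}, $\delta_n\Delta_{n-1}^2\bd_n=\Delta_n^2$. Hence $\delta_n\Delta_{n-1}^{2s}=\bd_n^{\,n-1}\Delta_{n-1}^{2s-2}$. The reverse of this braid is $\bd_{n-1}^{\,(s-1)(n-1)}\delta_n^{n-1}$, as required.

(3) By \eqref{rotate}, $\delta_n^a\Delta_{n-a}^2=\Delta_a^2X_{a,n-a}\Delta_{n-a}^2$. Its reverse is $\delta_n^{n-a}\Delta_a^2$.

(4) Put $h=\Delta_{a-1}$. We move one half of the full twist $h^2$ around the closure. By \eqref{rotate},
$$h^2\delta_n^a=h\,\delta_n^a\sh^{n-a}(h)\sim\sh^{n-a}(h)\,h\,\delta_n^a.$$
If $a\leq j\leq n-a$, then $\sh^j(h)$ commutes with $h$, so
$$\sh^j(h)\,h\,\delta_n^a=h\,\delta_n^a\sh^{j-a}(h)\sim\sh^{j-a}(h)\,h\,\delta_n^a.$$
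Since $n\equiv 1\bmod a$, we arrive at $\sh(h)\,h\,\delta_n^a$. Finally, \eqref{half} gives $\sh(h)\,h=\bd_a^{\,-1}\Delta_a^2\bd_a^{\,-1}=\bd_a^{\,a-2}$.

(5) Put $h=\Delta_{n-2}$, so that $\Delta_n=\delta_n\delta_{n-1}h=h\,\bd_{n-1}\bd_n$. Then
$$h^2\delta_n\sim h\,\delta_nh=\delta_{n-1}^{-1}\delta_n^{-1}\,(\Delta_n\delta_n\Delta_n)\,\bd_n^{\,-1}\bd_{n-1}^{\,-1}=\Delta_n^2\,(\bd_{n-1}\delta_n\delta_{n-1})^{-1}.$$
Also $\delta_n\delta_{n-1}=\delta_n^2\sigma_{n-1}^{-1}=\sigma_1^{-1}\delta_n^2$. Thus $\bd_{n-1}\delta_n\delta_{n-1}=\sh(\bd_{n-2})\delta_n^2\sim\bd_{n-2}\delta_n^2$. Therefore $h^2\delta_n\sim\bd_{n-2}^{\,-1}\delta_n^{n-2}$.

(6) Write $\delta=\delta_5$. Then
\begin{align*}
X_{2,3}=\sigma_1^{-1}\delta\sigma_1\sigma_2\sigma_3&\sim\delta\sigma_1\sigma_2\sigma_1^{-1}\sigma_3=\sigma_3^{-1}\delta\sigma_1\sigma_2\sigma_3\\
&\sim\sigma_2\delta\sigma_1=\delta\sigma_1^2.\qedhere
\end{align*}
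\end{proof}

\section{The Alexander polynomial}

In this section, we compute the Alexander polynomial in a form that displays its first terms. The computation does not use the formulas of \cite{Morton, AP1, AP2, Bryant}.

Let $D(t)$ be the Alexander polynomial of $T(p,q;r,s)$, normalized to be a polynomial with $D(0)=1$. The Seifert surface of a closed positive braid is a fiber \cite{Stallings}, so
\begin{equation}\label{degree}
\deg D=(p-1)(q-1)+sr(r-1).
\end{equation}
We work with the power series $G=D/(1-t)$.

Let $S=\langle p,q\rangle=\{xp+yq: x,y\geq 0\}$. We call $(\ell-r,\ell]$ the \emph{window} at the integer $\ell$, and put
$$W(\ell)=\#\big(S\cap(\ell-r,\ell]\big),\qquad I_j=\{\ell: W(\ell)>j\}.$$
For a set $I$ of non-negative integers, let $\partial I=(1-t)\sum_{\ell\in I}t^\ell$. A maximal interval $[x,y)$ of $I$ contributes $t^x-t^y$ to $\partial I$. Finally, put
$$\alpha(m)=\#\big(S\cap(m-r,m)\big),\qquad\beta(m)=\#\big(S\cap(m,m+r)\big).$$

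\begin{proposition}\label{formula}
We have
\begin{gather}
(1-t^r)\,G=\sum_{j\geq 0}t^{jrs}\,\partial I_j,\label{F1}\\
G=\sum_{m\in S}C_m,\quad\text{where}\quad C_m=t^m\,\frac{t^{rs\alpha(m)}-t^{r+rs\beta(m)}}{1-t^r}.\label{F2}
\end{gather}
\end{proposition}

\begin{proof}
Put $N=p+q$, $u=t^{rs}$ and $[j]=(1-t^j)/(1-t)$. We use the unreduced Burau representation on vectors $(x_0,\dots,x_{N-1})$, in which a generator sends adjacent entries $(x,y)$ to $((1-t)x+ty,\,x)$. The matrix of $X_{q,p}$ sends $x$ to $x'$, where
$$x'_m=t^px_{m+p}+(1-t^p)z\quad(m<q),\qquad x'_m=x_{m-q}\quad(m\geq q),$$
and $z=\sum_{m<p}t^mx_m/[p]$. The matrix of $\Delta_r^{2s}$ then replaces $x'_m$, for $m<r$, by $ux'_m+(1-u)w$, where $w=\sum_{m<r}t^mx'_m/[r]$.

Now treat $z$ and $w$ as independent variables. Put $u_m=u$ for $m<r$ and $u_m=1$ otherwise, and consider the square matrix of the $N+2$ linear forms
\begin{gather*}
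R_m=x_m-u_mx'_m-(1-u_m)w,\\
R_z=z-\frac{1}{[p]}\sum_{m<p}t^mx_m,\qquad R_w=w-\frac{1}{[r]}\sum_{m<r}t^mx'_m.
\end{gather*}
Eliminating $z$ and $w$ shows that the cofactor at $(R_0,x_0)$ is a first minor of the identity minus the Burau matrix. So it equals $D$ up to a unit \cite[Chapter 3]{Birman}. All the forms vanish on the vector of ones, and
$$\sum_mt^mR_m+(1-t^q)[p]R_z+(1-u)[r]R_w=0.$$
Therefore the cofactor at $(R_w,w)$ is $(1-u)[r]D$ up to a unit.

We compute this cofactor directly. Set $w=0$. The map that adds $p$ to $m<q$ and subtracts $q$ from $m\geq q$ is an $N$-cycle. So the forms $R_m$ have determinant $1-t^{pq}u^r$ in the variables $x_m$. The cofactor is this determinant times the value of $R_z$ at the solution of the equations $R_m=0$ with $z=1$. Iterating those equations gives
$$x_m=(1-t^p)\sum_{i\geq 0}t^{ip}u^{\nu(m,i)}.$$
Here we follow the orbit of $m$, starting with $m$ and ending with its $(i+1)$-st term below $q$, and $\nu(m,i)$ counts the terms below $r$. This stretch of the orbit consists of the numbers $m+i'p-yq\in[0,N)$ with $0\leq i'\leq i$ and $y\geq 0$, one for each such pair $(i',y)$. Hence, for $m<p$, we have $\nu(m,i)=\widetilde W(m+ip)$, where
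$$\widetilde W(\ell)=\#\{(x,y): x,y\geq 0,\ xp+yq\in(\ell-r,\ell]\}.$$
So the cofactor is
$$(1-t^{pq}u^r)\Big(1-(1-t)\sum_{\ell\geq 0}t^\ell u^{\widetilde W(\ell)}\Big).$$

Recall that $\sum_{m\in S}t^m=(1-t^{pq})/((1-t^p)(1-t^q))$, and that $S$ contains every integer above $pq-p-q$. Thus $\widetilde W=W$ below $pq$. Since $r\leq p+q$, we also get $W(\ell+pq)=r$ and $\widetilde W(\ell+pq)=\widetilde W(\ell)+r$ for $\ell\geq 0$. The cofactor therefore simplifies, and its constant term fixes the unit:
$$(1-u)[r]D=1-(1-t)\sum_{\ell\geq 0}t^\ell u^{W(\ell)}=(1-t)\sum_{\ell\geq 0}t^\ell\big(1-u^{W(\ell)}\big).$$
Dividing by $1-u$ gives \eqref{F1}.

The same expression equals $\sum_\ell t^\ell(u^{W(\ell-1)}-u^{W(\ell)})$. If $\chi$ is the indicator function of $S$, then
$$u^{W(\ell-1)}-u^{W(\ell)}=(1-u)\,u^{\alpha(\ell)}\big(\chi(\ell)-\chi(\ell-r)\big).$$
As $\alpha(m+r)=\beta(m)$, this gives \eqref{F2}.
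\end{proof}

We record some properties of $C_m$, writing $\alpha=\alpha(m)$ and $\beta=\beta(m)$. All its exponents lie in $\{m,m+r,m+2r,\dots\}$, and $t^m$ occurs exactly when $\alpha=0$. If $\alpha\leq\beta$, its first term is $t^{m+rs\alpha}$. Any negative term has degree at least $m+r+rs\beta$. For $(\alpha,\beta)=(0,0)$, $(0,1)$, $(1,0)$, respectively, $C_m$ equals
$$t^m,\qquad\sum_{j=0}^{s}t^{m+jr},\qquad-\sum_{j=1}^{s-1}t^{m+jr}.$$

\section{The first terms}

In this section, we expand $G$ for each family. Three dots at the end of a series stand for terms of higher degree.

By identity (1), an $A$-knot with $r=a$ is a $B$-knot. By (2) and (3), an $A$-knot with $s=1$ and $r=n-a>a$ is either a $B$-knot or an $A$-knot with $r<a$. We divide the other $A$-knots as follows.

\begin{definition}
The knot $A(n,k,a,r,s)$ has \emph{type I} if $r<a$, and then we put $b=a$. It has \emph{type II} if $r>a$ and $(r,s)\neq(n-a,1)$, and then we put $b=r$.
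\end{definition}

For a $B$-knot, or a knot of type I or II, we put $P=kn+b$ and
$$E=(1-t^n)G,\qquad G_0=\frac{1}{(1-t^n)(1-t^P)},\qquad e=\deg D-(n-1)(P-1).$$
By \eqref{degree},
\begin{equation}\label{excess}
e=\begin{cases}(p-n)(b-1)&\text{for a $B$-knot,}\\ sr(r-1)&\text{in type I,}\\ (sr+a-n)(r-1)+(a-1)(n-r)&\text{in type II.}\end{cases}
\end{equation}

\begin{lemma}\label{lemB}
For $B(n,k,b,p)$, we have $E=1+t^P+\cdots$. If $b\geq 2$, the following hold.
\begin{itemize}
\item[(a)] All further terms of $E$ have degree at least $(k+1)n$. If the third term is positive and has degree less than $2P$, then it is $t^{2kn+p}$, and $E$ has no negative term of degree less than $(2k+1)n$.
\item[(b)] If $n\leq 2b$, then $G\equiv\sum_{y<k}t^{yn}+t^{kn}/(1-t^b)$ modulo $t^{kn+p}$.
\item[(c)] Suppose $p>n=cb+d$ with $0<d<b$, and put $\rho=\min(b,p-cb)$. Then
$$G=G_0-t^{cP+d}+t^{cP+\rho}+\cdots.$$
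If also $\rho+d<b$, then
$$E=\sum_{j=0}^{c-1}t^{jP}+\sum_{j=c}^{2c}t^{jP}(1-t^d+t^\rho)-t^{2cP+\rho+d}+\cdots.$$
\end{itemize}
\end{lemma}

\begin{proof}
Here $S=\langle b,p\rangle$, the windows have length $n$, and \eqref{F1} reads $E=\sum_jt^{jkn}\partial I_j$. We have $I_0=[0,\infty)$. The set $I_1$ starts at $b$ and contains $[b,n)$. This proves the first assertion and the first sentence of (a).

(a) The elements of $S$ below $2b$ are $0$, $b$ and possibly $p$. If $p\geq\min(n,2b)$, then $I_2\subset[2b,\infty)$. So a third term of degree less than $2P$ comes from $\partial I_1$ and is negative.

Suppose $p<\min(n,2b)$. Each window at $\ell\geq n$ contains a multiple of $b$ and a number $p+xb$ with $x\geq 0$, so $\partial I_1=t^b$. The set $I_2$ starts at $p$ and contains $[p,n)$. The sets $I_j$ with $j\geq 3$ contribute only in degrees above $3kn$. This proves (a).

(b) For $0\leq\ell<p$, the window contains only multiples of $b$, and $W(\ell)\in\{1,2\}$. So $I_2\subset[p,\infty)$, and $\partial I_1\equiv(1-t^n)/(1-t^b)-1$ modulo $t^p$. Now divide $E$ by $1-t^n$.

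(c) Since $p>n$, distinct elements $xb+yp$ of one window have distinct values of $x$. So $I_j\subset[jb,\infty)$, and $I_j$ contributes only in degrees at least $jP$. Counting multiples of $b$ gives $I_j=[jb,\infty)$ for $j<c$. The first interval of $I_c$ is $[cb,cb+d)$, and the second starts at $cb+\rho$. This proves the first formula.

Now let $\rho+d<b$. Then $p=cb+\rho$, and $p+n=2cb+\rho+d<2p$. Take $\ell=ib+v$ with $0\leq v<b$ and $cb\leq\ell<p+n$. The window contains $c$ multiples of $b$, with one more if $v<d$. It contains $i-c$ numbers $p+xb$, with one more if $v\geq\rho$. Moreover, $W(p+n)=2c$, and $W(\ell)\geq 2c$ for all $\ell\geq p+n$. Hence
$$I_j=[jb,jb+d)\cup[jb+\rho,\infty)\qquad\text{for }c\leq j<2c,$$
and the first two intervals of $I_{2c}$ are $[2cb,2cb+d)$ and $[2cb+\rho,2cb+\rho+d)$. The second formula follows.
\end{proof}

\begin{lemma}\label{lemI}
For a knot of type I, let $M<M+d$ be the first pair of consecutive elements of $S=\langle n,P\rangle$ with $d<r$. Then $M\geq P$ and
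$$G=G_0-t^{M+d}+t^{M+r}+\cdots.$$
In particular, $E=1+t^P+\cdots$. If the third term of $E$ has degree less than $2P$, then it is $-t^{M+d}$, and $M+d\geq(k+1)n$.
\end{lemma}

\begin{proof}
We have $M\geq P$ because $r<a$. We claim that $M+d$ is the only element of $S$ in $(M,M+r]$. Suppose $M'$ is another. The element $M+d$ lies in $g+S$ for one of the generators $g\in\{n,P\}$. If $M$ or $M'$ also lay in $g+S$, subtracting $g$ would give a pair at distance less than $r$ starting below $M$. So $M$ and $M'$ are both multiples of the other generator. This contradicts $M'-M\leq r<n$.

Thus $C_m=t^m$ for $m<M$, and $C_M=t^M+t^{M+r}+\cdots$. Every later $C_m$ has only terms of degree above $M+r$. Since $r\geq 2$, the interval $(M,M+r]$ contains an integer outside $S$, and so $M+r<nP$. Below degree $nP$ we have $\sum_{m\in S}t^m=G_0$. This proves the formula. The last assertion holds because $(k+1)n$ is the element of $S$ that follows $P$.
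\end{proof}

\begin{lemma}\label{lemII}
For a knot of type II, we have $E=1+t^P+\cdots$, and one of the following holds.
\begin{itemize}
\item[(a)] $a+r<n$ and $s\geq 2$. The third term of $E$ is $-t^{kn+a+r}$.
\item[(b)] $a+r<n$ and $s=1$. The third term of $E$ is $t^{2kn+a+r}$. If $a=1$ and $3\leq r<n-2$, the fourth term is $-t^{2kn+r+2}$.
\item[(c)] $a+r\geq n$. The third term of $E$ is $-t^{(k+1)n}$, and
$$G=\sum_{y<k}t^{yn}+\frac{t^{kn}}{1-t^r}+t^{kn+sr+a}+\cdots.$$
If $s=1$, the coefficient of $t^{(k+1)n+a}$ in $G$ is non-negative.
\end{itemize}
\end{lemma}

\begin{proof}
Here $S=\langle n,kn+a\rangle$. First suppose $a+r<n$. Then $C_{yn}=t^{yn}$ for $y<k$. For $k\leq y<2k$, the elements $yn$ and $yn+a$ have $(\alpha,\beta)=(0,1)$ and $(1,0)$. This gives (a).

If $s=1$, each of these pairs contributes $t^{yn}+t^{yn+r}$. The remaining elements of $S$ below $(2k+1)n$ are $2kn$, $2kn+a$ and $2kn+2a$. They contribute $t^{2kn}(1+t^r+t^{a+r}+\cdots)$. If $a=1$ and $3\leq r<n-2$, they have $(\alpha,\beta)=(0,2),(1,1),(2,0)$, and they contribute $t^{2kn}(1+t^r+t^{r+1}-t^{r+2}+t^{2r})$. This gives (b).

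Now suppose $a+r\geq n$. From $kn$ on, consecutive elements of $S$ differ by at most $\max(a,n-a)\leq r$. So
$$I_0=\bigcup_{y<k}[yn,yn+r)\cup[kn,\infty),$$
and $I_1$ starts at $kn+a$. The formula for $G$ follows from \eqref{F1}. Both $2r$ and $sr+a$ exceed $n$, the latter by the definition of type II. This gives the third term of $E$.

If $s=1$, then $a+r>n$, so $\beta(m)\geq 1$ for all $m\in S$ with $m\geq kn$. The elements below $kn+a$ have $\alpha=0$. Hence every negative term of every $C_m$ has degree at least $kn+a+2r>(k+1)n+a$.
\end{proof}

\section{The classification}

In this section, we prove Theorems~\ref{main} and~\ref{list}.

The last three lemmas show that $E=1+t^{kn+b}+\cdots$ in every case, with $k\geq 1$ and $0<b<n$. So $G=1+t^n+\cdots$. Therefore the Alexander polynomial determines $n$, then $E$, and then $k$, $b$ and $e$. Two knots with the same polynomial share these numbers, and we use this below without comment.

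\begin{lemma}\label{same}
Suppose that two $B$-knots, two knots of type I, or two knots of type II have the same Alexander polynomial. Then they have the same parameters, or they are $B$-knots with $b=1$, and both equal $T(kn+1,n)$ by \eqref{obvious}.
\end{lemma}

\begin{proof}
For $B$-knots with $b\geq 2$, the number $e$ determines $p$.

In type I, we know $a=b$ and $S=\langle n,P\rangle$. Lemma~\ref{lemI} gives $M+d$ and $M+r$. Since $M$ is the element of $S$ preceding $M+d$, we know $r$. Then $e$ gives $s$.

In type II, we know $r=b$. The third term of $E$ tells the cases of Lemma~\ref{lemII} apart. In (a) and (b) it gives $a$, and then $e$ gives $s$. In (c), the series $G$ gives $sr+a$, which determines $s$ and $a$ because $0<a<r$.
\end{proof}

\begin{lemma}\label{IandB}
If a knot of type I and $B(n,k,b,p)$ have the same Alexander polynomial, then they are the two sides of identity (4).
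\end{lemma}

\begin{proof}
Let the first knot be $A(n,k,b,r,s)$, and let $S=\langle n,P\rangle$. Since $e>0$, we have $p>n$. Since $b\geq 3$ is coprime to $n$, we can write $n=cb+d$ with $0<d<b$.

An element $xP+yn$ below $cP+d=(ck+1)n$ has $x\leq c$, so its residue modulo $n$ is at most $cb$. Hence $cP$ is the element of $S$ preceding $cP+d$. Comparing Lemma~\ref{lemB}(c) with Lemma~\ref{lemI} gives $M=cP$, $d<r$ and $\rho=r$. As $r<b$, this means $p=cb+r$. Now \eqref{excess} gives
$$b-1=\frac{sr(r-1)}{r-d}=s\Big(r+d-1+\frac{d(d-1)}{r-d}\Big).$$
If $s=d=1$, then $r=b-1$, $n\equiv 1\bmod b$ and $p=n+b-2$. This is identity (4).

Otherwise $b>r+d$, and the second formula of Lemma~\ref{lemB}(c) applies. We contradict it by computing $E$ for the knot of type I, modulo $t^{(2c+1)P}$, from \eqref{F2}. Elements of $S$ from $(2c+1)P$ on do not affect this computation, since a change in $\beta(m)$ alters $C_m$ only in degrees at least $m+r$. So we may use just the elements $xP+yn$ with $x\leq 2c$. Modulo $n$, these fall into the groups
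$$\{xb-d,\ xb\}\quad(1\leq x<c),\qquad\{cb-d,\ cb,\ cb+d\}.$$
Consecutive groups are at distance $b-d>r$. Thus the elements split into clusters, each contained in a translate of a group, and $C_m$ depends only on the cluster of $m$.

In $E=(1-t^n)G$, the contribution of a cluster cancels against that of the cluster $n$ below it, unless it has gained a new element $jP$. For $j<c$, the new element is alone, and it adds $t^{jP}$ to $E$. For $c\leq j<2c$, it lies at distance $d$ below a single element, and it adds
$$t^{jP}\Big(\sum_{i=0}^{s}t^{ir}-\sum_{i=0}^{s-1}t^{d+ir}\Big).$$
If $s\geq 2$, then $E$ contains $-t^{cP+r+d}$, which does not occur in Lemma~\ref{lemB}(c). So $s=1$, and the additions for $j<2c$ agree with that lemma.

For $j=2c$, a pair $\{d,2d\}$ becomes a triple $\{0,d,2d\}$, both translated by $2cP$. The pair contributes $t^d+t^{r+d}$. The triple contributes
$$1+t^r+t^{r+d}\quad\text{if }2d\geq r,\qquad 1+t^r+t^{r+d}-t^{r+2d}+t^{2r}\quad\text{if }2d<r.$$
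In both cases $t^{2cP+r+d}$ has coefficient $0$ in $E$. In Lemma~\ref{lemB}(c) it has coefficient $-1$, a contradiction.
\end{proof}

\begin{lemma}\label{IIandB}
If a knot of type II and $B(n,k,b,p)$ have the same Alexander polynomial, then they are the two sides of identity (2), (5) or (6).
\end{lemma}

\begin{proof}
Let the first knot be $A(n,k,a,r,s)$, so that $b=r\geq 2$. By \eqref{excess},
\begin{equation}\label{genusII}
(p-sr-a)(r-1)=(a-1)(n-r).
\end{equation}
We go through the cases of Lemma~\ref{lemII}. Case (a) is impossible by Lemma~\ref{lemB}(a), since the third term has degree less than $(k+1)n$.

In case (b), the third term is positive and has degree less than $2P$. So $p=a+r$ by Lemma~\ref{lemB}(a), and \eqref{genusII} gives $a=1$. Also $n\geq r+2$. If $r\geq 3$ and $n>r+2$, the fourth term is negative of degree less than $(2k+1)n$, which Lemma~\ref{lemB}(a) forbids. If $r=2$, then $n\leq p+b=5$. So either $n=r+2$, which is identity (5), or $(r,n)=(2,5)$, which is identity (6).

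In case (c), we have $n<2r$. Comparing with Lemma~\ref{lemB}(b) gives $p\leq sr+a$. Then \eqref{genusII} forces $a=1$ and $p=sr+1$. Since $a+r\geq n$, we get $r=n-1$. This is identity (2).
\end{proof}

\begin{lemma}\label{IandII}
A knot of type I and a knot of type II have different Alexander polynomials.
\end{lemma}

\begin{proof}
Suppose that $A(n,k,a,r,s)$, of type II, has the same polynomial as a knot of type I. The latter is $A(n,k,r,r',s')$ for some $r'<r$. By Lemma~\ref{lemI}, the third term of $E$ rules out cases (a) and (b) of Lemma~\ref{lemII}. In case (c) it gives $M+d=(k+1)n$, and so $M=kn+r$.

Consider the exponent of $G$ that follows $kn+r$. By Lemma~\ref{lemI} it is $kn+r+r'$. By Lemma~\ref{lemII}(c) it is $kn+\min(2r,sr+a)$. So $s=1$ and $r'=a$, and hence $a+r>n$. Now \eqref{excess} becomes
$$s'a(a-1)=a(a-1)+(r-a)(a+r-n),$$
which gives $s'\geq 2$.

In the semigroup of the knot of type I, the element after $(k+1)n$ is $(k+1)n+r$. So $(k+1)n$ has $(\alpha,\beta)=(1,0)$, and it contributes $-t^{(k+1)n+a}$ to $G$. This exponent is $M+d+r'$ with $0<d<r'$, so it occurs neither in $C_M$ nor in any other $C_m$. This contradicts the last sentence of Lemma~\ref{lemII}(c).
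\end{proof}

\begin{named}{Theorem~\ref{main}}
Two positively twisted torus knots are isotopic if and only if they have the same Alexander polynomial.
\end{named}

\begin{proof}
Isotopic knots have the same polynomial. Conversely, take two such knots with the same polynomial $D$. If $D=1$, then $q=r=1$ for both by \eqref{degree}, and \eqref{obvious} identifies both with the unknot.

Otherwise, \eqref{obvious} and identities (1)--(3) turn each knot into a $B$-knot or a knot of type I or II. By Lemmas~\ref{same}--\ref{IandII}, the resulting parameters are equal, or are related by \eqref{obvious} or by one of the identities (2), (4), (5), (6). By Proposition~\ref{identities}, the knots are isotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
The identities hold by Proposition~\ref{identities}. Two equal knots have the same Alexander polynomial, and the last proof connects their parameters using only \eqref{obvious} and (1)--(6).
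\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
These parameters occur on neither side of any identity in \eqref{obvious} or Theorem~\ref{list}.
\end{proof}

\end{document}
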